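\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\tM}{\widetilde M}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Degrees of \'etale maps which cover\\ away from a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F:X\to B$ be an \'etale morphism of contractible smooth affine varieties which is a
$d$-sheeted cover away from a smooth connected hypersurface. We show that $d=1$ or $d\geq 5$,
and that the bound is sharp: every prime $d\geq 5$ occurs, with $X=\C^n$. Thus the conjecture of
Nollet and Xavier on Keller maps holds up to four sheets, and fails with five sheets once the
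target is only required to be contractible. For Keller maps of $\C^3$ we reduce the conjecture to
the Abhyankar--Sathaye problem, and prove it unless the monodromy group consists of even
permutations of an odd number $d\geq 7$ of sheets.
\end{abstract}

\section{Introduction}

A Keller map is a polynomial map $F:\C^n\to\C^n$ with nowhere vanishing jacobian. It is a finite
covering, say of degree $d$, away from the set $D$ of points over which it is not proper. This set
is empty or a hypersurface covered by polynomial curves \cite{J1}, and it is empty exactly when
$F$ is an automorphism. In July 2026 Alp\"oge found a Keller map of $\C^3$ with $d=3$ (see
\cite{Gao}). In that example $D$ is an irreducible surface with a curve of cusps, the discriminant
of a family of binary cubics \cite[\S 6]{MMK}. One would like to know how mild $D$ can be.

Nollet and Xavier showed that a nonempty $D$ cannot have a complement with abelian fundamental
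group \cite{NX}. Nollet, Taylor and Xavier \cite{NTX} used surgery to exclude smooth connected
hypersurfaces which are not bifurcated, and asked what happens if $D$ is only smooth and connected.
The assertion that this never occurs for a Keller map is known as the Nollet--Xavier conjecture.
Proofs were announced in \cite{JZ} and in the preprint version of \cite{J2}, but the published
version of \cite{J2} claims less: a Keller map with smooth $D$ is onto, $\chi(D)>0$ if $D$ is also
connected, and the conjecture holds for $n=2$.

The approach of \cite{NTX} is topological, so it is natural to pose the problem for all
contractible varieties. In that setting we find exactly where birationality first fails.
We say that $D$ has \emph{normal crossings in codimension one} if, outside a subset of codimension
two in $D$, its only singularities are transverse crossings of two smooth branches. Smooth and
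normal hypersurfaces have this property.

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] Let $F:X\to B$ be an \'etale morphism of degree $d>1$ between contractible smooth
affine varieties. If the non-properness set $D$ is irreducible and has normal crossings in
codimension one, then $d\geq 5$, and the monodromy group is not the dihedral group of order $2d$.
\item[(b)] Let $m\geq 4$, and let $d>1$ be an integer whose prime factors are all $\equiv 1 \pmod m$;
for example, let $d\geq5$ be prime and $m=d-1$. For all large $n$ there are a contractible smooth
affine variety $B$ and a surjective \'etale morphism $F:\C^n\to B$ of degree $d$ whose
non-properness set is a smooth connected hypersurface.
\end{enumerate}
\end{thm}

For Keller maps we obtain the following two results. Neither has a hypothesis at infinity.

\begin{cor}\label{keller}
Let $F$ be a Keller map of $\C^n$ with at most four sheets. If $F$ is a covering away from an
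irreducible hypersurface with normal crossings in codimension one, then $F$ is an automorphism.
\end{cor}

\begin{thm}\label{three}
Let $F$ be a Keller map of $\C^3$ whose non-properness set $D$ is nonempty, smooth and connected.
Then $D\cong\C^2$, and no automorphism of $\C^3$ takes $D$ to a plane. Moreover $d$ is odd,
$d\geq 7$, and the monodromy group lies in the alternating group $A_d$.
\end{thm}

So for $n=3$ the Nollet--Xavier conjecture would follow from the Abhyankar--Sathaye conjecture on
planes in $\C^3$, which is open (it fails in higher dimensions \cite{OAI}).

\begin{rmk}\label{limits}
(a) We do not settle the conjecture for Keller maps with five or more sheets. The varieties $B$ of
Theorem \ref{main}(b) are diffeomorphic to $\C^n$, like all contractible smooth affine varieties of
dimension $n\geq3$ \cite{Z}, but we do not know whether $B\times\C^k$ can be isomorphic to an affine
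space. If it can, the conjecture is false. If the conjecture is true, its proof must use more
about the target than its topology and the fact that it is affine.

(b) The hypotheses on $D$ in Theorem \ref{main}(a) are needed. Alp\"oge's map shows that cusps must
be excluded, and Remark \ref{reducible} gives a map of degree three for which $D$ has normal
crossings and two components.
\end{rmk}

The examples are built from two ingredients. The first passes from a covering of the complement of
a hypersurface to an \'etale map of affine varieties. We write $X_s$ for the set where a function
$s$ on $X$ is nonzero.

\begin{thm}\label{glue}
Let $s$ be a nonconstant function on a smooth affine variety $X$, and let $\pi:X_s\to M$ be a finite
\'etale morphism onto a smooth affine variety such that $s$ is pulled back from $M$. Then for some $l$
there is a surjective \'etale morphism $F:X\times\C^l\to B$ onto a smooth affine variety such that
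\begin{enumerate}
\item $s$ is pulled back from $B$, and $F$ restricts to an isomorphism of the zero schemes of $s$;
\item the restriction of $F$ over $B_s$ is isomorphic to
$\pi\times\mathrm{id}:X_s\times\C^l\to M\times\C^l$.
\end{enumerate}
\end{thm}

The second provides a covering which homology does not detect. For $m$ and $d$ as in Theorem
\ref{main}(b), fix $\zeta\in(\Z/d)^\times$ with $\zeta^m=1$ and with $\zeta^j-1$ invertible for $0<j<m$.

\begin{thm}\label{model}
For some $n$ there are an irreducible polynomial $s$ on $\C^n$ without critical points and a finite
\'etale morphism $\pi:\C^n_s\to M$ of degree $d$ onto a smooth affine variety such that
\begin{enumerate}
\item $s$ is pulled back from $M$, and $\pi$ is an isomorphism on integral homology;
\item $\pi_1(M)=\Z/d\rtimes\Z$, where a generator of $\Z$ acts by $\zeta$, and $s$ induces the
projection to $\Z$ up to sign.
\end{enumerate}
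\end{thm}

Theorem \ref{main}(b) follows from these. Apply Theorem \ref{glue} to the covering of Theorem
\ref{model}, and let $D\subset B$ and $T\subset\C^{n+l}$ be the zero sets of $s$. Then $D\cong T$ is
smooth and connected. Points of $D$ have one preimage and all other points have $d$, so $D$ is the
non-properness set. By excision $H_*(\C^{n+l},\C^{n+l}-T)\cong H_*(B,B-D)$, so $B$ is acyclic by the
five lemma. The group $\pi_1(B)$ is the quotient of $\pi_1(M)$ by the normal closure of a meridian
of $D$. This meridian projects to a generator of $\Z$, so its normal closure contains
$(\zeta-1)\Z/d=\Z/d$ and is the whole group. Hence $B$ is contractible. Products with $\C$ give all
larger dimensions.

Some of the ideas have earlier sources. Counting sheets by Euler characteristics goes back at least
to Orevkov \cite{O}. Dubouloz and Palka \cite{DP} found non-proper \'etale endomorphisms of
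$\Q$-acyclic surfaces from Chebyshev polynomials, and Remark \ref{reducible} is a variant of that
idea. The construction in Theorem \ref{glue} is modelled on affine modifications \cite{KZ}, and the
term $x+x^2y$ in our polynomial $s$ is borrowed from the Russell cubic (see \cite{Z}).

Theorems \ref{main}(a) and \ref{three} are proved in \S\ref{count}, and Theorems \ref{glue} and
\ref{model} in \S\ref{construct}.

\section{Counting the sheets}\label{count}

In this section $F:X\to B$ is an \'etale morphism of degree $d>1$ between contractible smooth affine
varieties, with irreducible non-properness set $D$. Put $M=B-D$ and $\tM=F^{-1}(M)$. Let
$G\subset S_d$ be the monodromy group of $\tM\to M$, let $H\subset G$ be the stabilizer of a sheet,
and let $\sigma\in G$ be the monodromy of a meridian of $D$. Since $B$ is contractible,
$H_1(M,\Z)=\Z$ is generated by the meridian, and $G$ is generated by the conjugates of $\sigma$.

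Let $Y\to B$ be the normalization of $B$ in the function field of $X$. By Zariski's main theorem
$X$ is open in $Y$. Since $X$ is affine, $Y-X$ has pure codimension one, and its image is $D$. For
$z\in D$ let $G_z\subset G$ be the monodromy group over a small ball about $z$. It is generated by
conjugates of $\sigma$. By a theorem of L\^e and Saito \cite{LS}, the local fundamental group of the
complement of a hypersurface with normal crossings in codimension one is abelian. So $G_z$ is
abelian under the hypothesis of Theorem \ref{main}(a).

\begin{lem}\label{local}
All smooth points of $D$ have the same number $k$ of preimages, and
$1\leq k\leq\#\mathrm{Fix}(\sigma)$. If $k=\#\mathrm{Fix}(\sigma)$, then
$\#F^{-1}(z)=\#\mathrm{Fix}(G_z)$ for every $z\in D$.
\end{lem}

\begin{proof}
The components of $Y$ over a small ball about $z$ correspond to the orbits of $G_z$, and each has one
point over $z$. That point can lie in $X$ only if the orbit is a fixed point. In that case the
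component maps isomorphically to the ball, and by purity it meets $Y-X$ in a union of branches of $D$.
So $\#F^{-1}$ is locally constant on the smooth locus of $D$, which is connected. If
$k=\#\mathrm{Fix}(\sigma)$, the union of branches is always empty, which gives the last statement.
If $k=0$, then $X-\tM$ has codimension at least two and $H_1(\tM,\Z)=0$. This is impossible for a
finite cover of $M$.
\end{proof}

\begin{lem}\label{onesheet}
If $k=1$, then $H_1(H,\Z)\to H_1(G,\Z)$ is injective and $H_2(H,\Z)\to H_2(G,\Z)$ is onto. If every
point of $D$ has exactly one preimage, then $\tM\to M$ is an isomorphism on homology.
\end{lem}

\begin{proof}
In the second case $F^{-1}(D)\to D$ is \'etale and bijective, hence an isomorphism. Then
$H_*(X,\tM)\cong H_*(B,M)$ by excision, and the five lemma applies.

Suppose only that $k=1$. Put $B'=B-\mathrm{Sing}\,D$ and $X'=F^{-1}(B')$. As before
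$H_*(X',\tM)\cong H_*(B',M)$. We removed sets of real codimension at least four, so $H_1$ and $H_2$
vanish for both $X'$ and $B'$. Therefore $H_j(\tM)\to H_j(M)$ is bijective for $j=1$ and onto for $j=2$.
Let $I$ be the kernel of the augmentation $\Z[G/H]\to\Z$. Since $H_*(M,\Z[G/H])=H_*(\tM)$, we get
$H_1(M,I)=0$, and so its quotient $H_1(G,I)$ vanishes. The exact sequence
\[
H_2(H)\to H_2(G)\to H_1(G,I)\to H_1(H)\to H_1(G)
\]
finishes the proof.
\end{proof}

For a unit $\lambda$ in a ring $A$, let $A_\lambda$ be the rank one local system on $M$ with
monodromy $\lambda$ along the meridian.

\begin{lem}\label{sign}
$H^1(M,\C_{-1})=0$. If $M$ has the integral homology of a circle, then $H^j(M,\C_{-1})=0$ for all $j$.
\end{lem}

\begin{proof}
The group $H^j(M,\Z_{-1})/2$ embeds in $H^j(M,\F_2)$. The space $H^1(M,\F_2)$ is a line, and
$H^1(M,\Z_{-1})$ contains an element of order two, the Bockstein of $1\in H^0(M,\F_2)$. So
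$H^1(M,\Z_{-1})$ has rank zero. The other degrees are clear.
\end{proof}

Degree three is the delicate case. Here we use the theorem of Budur and Wang \cite{BW} that the
cohomology jump loci of rank one local systems on a smooth quasi-projective variety are finite unions
of torsion translates of subtori. For our $M$ it says that
\[
\Sigma=\{\lambda\in\C^*: H^1(M,\C_\lambda)\neq0\}
\]
is either $\C^*$ or a finite set of roots of unity. By Lemma \ref{sign} it is the latter, and
$-1\notin\Sigma$.

\begin{prop}\label{dihedral}
If every $G_z$ is abelian, then $G$ is not the dihedral group of order $2d$ acting on $\Z/d$.
\end{prop}

\begin{proof}
Suppose it is. As $G$ has cyclic abelianization, $d$ is odd. By Lemma \ref{local}, $\sigma$ is a
reflection and $k=1$. Distinct reflections do not commute, so every $G_z$ has order two. By Lemmas
\ref{local} and \ref{onesheet}, $\tM\to M$ is a homology isomorphism.

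Fix a prime $p\mid d$, and let $P$ be the $G$-module of functions $\Z/d\to\F_p$. Then
$H^*(M,P/\F_p)=0$. If $p^e$ is the $p$-part of $d$, the functions which factor through $\Z/p^e$ form a
direct summand of $P$, with basis the binomial coefficients $\binom xi$, $0\leq i<p^e$. Those with
$i\leq j$ span a submodule $P_j$, and $P_j/P_{j-1}=\varepsilon^j$, where $\varepsilon$ is the sign
character of $G$ with values in $\F_p$. Since $\binom{x+1}{i}-\binom xi=\binom x{i-1}$, each
$P_{2j+2}/P_{2j}$ is a nonsplit extension
\[
0\to\varepsilon\to E\to\F_p\to0 .
\]
These extensions are all isomorphic as modules, because $H^1(G,\varepsilon)$ is a line. Thus
$P_{p^e-1}/P_0$ is filtered by copies of $E$ and has no cohomology on $M$. The lowest nonzero
cohomology group of $E$ would inject into that of $P_{p^e-1}/P_0$, so $H^*(M,E)=0$.

It follows that cup product with the class $\alpha\in H^1(M,\varepsilon)$ of $E$ gives isomorphisms
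$H^j(M,\F_p)\cong H^{j+1}(M,\varepsilon)$. If $\beta$ generates $H^1(M,\F_p)$, then
\[
H^0(M,\varepsilon)=0,\qquad H^1(M,\varepsilon)=\F_p\,\alpha,\qquad
H^2(M,\varepsilon)=\F_p\,(\alpha\cup\beta),
\]
and the last two groups are nonzero.

Let $\Lambda=\Z_p[[u]]$. The local system $\Lambda_{-1-u}$ reduces to $\varepsilon$ modulo $(p,u)$.
Its cochain complex is homotopy equivalent to a minimal complex of finite free $\Lambda$-modules.
By the dimensions just found, this complex begins in degrees $0,1,2$ with
\[
0\longrightarrow\Lambda\stackrel{g}{\longrightarrow}\Lambda,\qquad g\in(p,u).
\]
The connecting map $H^1(M,\varepsilon)\to H^2(M,\varepsilon)$ for the coefficients $\Lambda/(p,u^2)$
is cup product with $\beta$ up to a unit. It is also multiplication by $g'(0)$ modulo $p$. Hence
$g'(0)$ is a unit, and $g$ has a root $u_0\in p\Z_p$ by Hensel's lemma. For $\lambda=-1-u_0$ we get
$H^1(M,(\Q_p)_\lambda)\neq0$. After an embedding of fields $\Q_p\subset\C$ this says that
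$\lambda\in\Sigma$. So $\lambda$ is a root of unity in $\Z_p$ congruent to $-1$ modulo $p$, that is,
$\lambda=-1$. But $-1\notin\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The permutation $\sigma$ is nontrivial and has a fixed point, so $d\neq2$. If $d=3$, then $G=S_3$ is
dihedral, contrary to Proposition \ref{dihedral}.

Let $d=4$. Either $\sigma$ is a transposition and $G=S_4$, or $\sigma$ is a $3$-cycle and $G=A_4$.
In both cases $H_2(G,\Z)=\Z/2$, while $H=S_3$ or $\Z/3$ has $H_2(H,\Z)=0$. So $k\neq 1$ by Lemma
\ref{onesheet}. Thus $k=2$ and $\sigma$ is a transposition. Each $G_z$ is then generated by commuting
transpositions, and has $0$ or $2$ fixed points. By Lemma \ref{local} every fibre of $F$ has even
cardinality. Hence
\[
1=\chi(X)=\sum_j j\,\chi\{z\in B:\#F^{-1}(z)=j\}
\]
is even, which is absurd.
\end{proof}

Corollary \ref{keller} is the case $X=B=\C^n$. For smooth $D$ the last formula reads
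\begin{equation}\label{euler}
(d-k)\,\chi(D)=d-1,
\end{equation}
which contains Jelonek's inequality $\chi(D)>0$. When $D$ is acyclic there is a further parity
restriction.

\begin{prop}\label{parity}
If $X=B=\C^n$ and $D$ is smooth and $\Z$-acyclic, then $d$ is odd and $G\subset A_d$.
\end{prop}

\begin{proof}
By (\ref{euler}), $k=1$. The space $M$ is a homology circle by the Gysin sequence, and so is $\tM$ by
Lemma \ref{onesheet}. Let $s:M\to\C^*$ be a reduced equation of $D$. Let $L$ be either the constant
sheaf $\C$ or the permutation local system $\C[G/H]$. By semicontinuity $H^j(M,L\otimes\C_\lambda)=0$
for $j\geq2$ and general $\lambda$. The same holds for $j=0$, and hence for $j=1$ because $\chi(M)=0$.

A perverse sheaf on $\C^*$, twisted by a general $\C_\lambda$, has cohomology only in degree zero. The
dimension of this cohomology is the total dimension of its vanishing cycles at points of $\C^*$.
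Hence the perverse cohomology sheaves of $Rs_*L$ have no vanishing cycles, and the $R^js_*L$ are local
systems. Let $h_j$ be their monodromies, and put
\[
Z_L(t)=\prod_j\det(1-th_j)^{(-1)^j}.
\]
The Wang sequence shows that $1$ is a simple eigenvalue of $h_0$ and is not an eigenvalue of any
other $h_j$. By Lemma \ref{sign}, applied to $M$ and to $\tM$, no $h_j$ has the eigenvalue $-1$. So
$Z_L$ has order $1$ at $t=1$ and order $0$ at $t=-1$.

Choose a compactification of $M$ with simple normal crossing boundary, on which $s$ is a morphism to
$\mathbb P^1$. Let $E_i$ be the components of the fibre over $0$, and $m_i$ their multiplicities. Let
$\chi_i$ be the Euler characteristic of $E_i$ minus the other boundary components, and $g_i\in G$
the monodromy about $E_i$. A'Campo's formula with coefficients in a local system
(\cite{AC}, \cite[\S 6.1]{Di}) gives
\[
Z_{\C}(t)=\prod_i(1-t^{m_i})^{\chi_i},\qquad
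Z_{\C[G/H]}(t)=\prod_i\ \prod_{\text{cycles $c$ of $g_i$}}(1-t^{m_i|c|})^{\chi_i}.
\]
Let $o_i$ and $e_i$ be the numbers of cycles of $g_i$ of odd and of even length. Comparing orders
at $t=\pm1$, we find
\[
\sum_{m_i\ \rm even}\chi_i=0,\qquad \sum_{m_i\ \rm odd}\chi_i=1,\qquad \sum_{m_i\ \rm odd}\chi_io_i=1,
\]
\[
\sum_{m_i\ \rm even}\chi_i(o_i+e_i)+\sum_{m_i\ \rm odd}\chi_ie_i=0 .
\]
Since $o_i\equiv d\pmod2$, the second and third equations show that $d$ is odd. The sign character
of $G$ factors through $H_1(M)$, so $(-1)^{e_i}=\mathrm{sgn}(g_i)=\mathrm{sgn}(\sigma)^{m_i}$.
Modulo $2$, the first sum in the last equation therefore vanishes, and the second is odd if $\sigma$
is an odd permutation. So $\sigma$ is even and $G\subset A_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Near a point of $D$, each component of $Y$ is a cyclic cover branched along $D$. So $Y$ is a smooth
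affine threefold, and $R=Y-X$ is a nonempty smooth divisor which is finite and \'etale over $D$. Since
$X$ is contractible, $H_j(Y)\cong H_{j-2}(R)$ for $j\geq1$. By the Andreotti--Frankel theorem
$H_4(Y)=0$ and $H_3(Y)$ is torsion free. Thus a component $R_0$ of $R$ has $H_2(R_0)=0$ and free
$H_1(R_0)$. If $e$ is its degree over $D$, then
\[
1-b_1(R_0)=\chi(R_0)=e\,\chi(D),
\]
and $\chi(D)>0$ by (\ref{euler}). Hence $e=1$ and $D\cong R_0$ is $\Z$-acyclic.

As $D$ is covered by polynomial curves \cite{J1}, its logarithmic Kodaira dimension is $-\infty$. A
smooth $\Z$-acyclic affine surface with this property is isomorphic to $\C^2$ \cite{Fu,Mi}. If $D$
were equivalent to a plane, then $G=\langle\sigma\rangle$ would fix a sheet, which is impossible.

By Proposition \ref{parity}, $d$ is odd and $G\subset A_d$, and $d\neq3$ by Theorem \ref{main}(a).
The transitive subgroups of $A_5$ are $\Z/5$, the dihedral group and $A_5$. The first is excluded by
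Lemma \ref{local} and the second by Proposition \ref{dihedral}. The third is excluded by Lemma
\ref{onesheet}, since $H_1(A_4)=\Z/3$ and $H_1(A_5)=0$. So $d\geq7$.
\end{proof}

\section{Construction of the target}\label{construct}

We first prove the gluing theorem. The variety $B$ is obtained by attaching to $M\times\C^l$ a thin
neighbourhood of the hypersurface $s=0$ of $X$.

\begin{proof}[Proof of Theorem \ref{glue}]
Let $A$ and $C\subset A_s$ be the coordinate rings of $X$ and $M$. Note that $s$ is a unit of $C$.
Choose generators $\xi_1,\dots,\xi_l$ of the algebra $A$, take variables $w_1,\dots,w_l$, and let
$J\subset A_s[w]$ be the ideal generated by the $w_j-\xi_j$.

The map $C[w]\to A_s[w]/J=A_s$ is onto; let $\mathfrak a$ be its kernel. The ring
$A_s[w]/\mathfrak aA_s[w]$ is \'etale over $C[w]/\mathfrak a=A_s$, and $J$ defines a section. So $J$ is
generated by an idempotent modulo $\mathfrak aA_s[w]$, and $J=\mathfrak aA_s[w]+J^2$. Therefore
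$\mathfrak a$ maps onto $J/J^2$, and there are $p_j\in C[w]$ with
\[
p_j=(w_j-\xi_j)+\sum_{|\alpha|\geq2}c_{j\alpha}(w-\xi)^\alpha,\qquad c_{j\alpha}\in A_s .
\]
Choose $N\geq1$ with all $s^{N-1}c_{j\alpha}\in A$, and put $z_j=(w_j-\xi_j)/s^N$. Define
\[
W=C[w]\cap A[z]\subset A_s[w].
\]
Then $W_s=C[w]$ and $sA[z]\cap W=sW$. The elements $w_j$ and $p_j/s^N$ lie in $W$, and they are
congruent modulo $sA[z]$ to $\xi_j$ and $z_j$. Hence $W/sW\cong A[z]/sA[z]$.

We claim that $A[z]$ is flat over $W$. As $s$ is a nonzerodivisor in both rings, the functors
$\mathrm{Tor}_i^W(-,A[z])$ with $i\geq1$ vanish on modules killed by $s$, and so on all $s$-power
torsion modules. They vanish on $W_s$-modules because $\pi$ is flat. For any module $Q$, the kernel
and cokernel of $Q\to Q_s$ are $s$-power torsion, so the claim follows.

The map on spectra is onto, so $A[z]$ is faithfully flat over $W$, and $W$ is Noetherian. Thus
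$W\to A[z]$ is finitely presented and flat with \'etale fibres, that is, \'etale. By descent
\cite[17.7.5, 17.7.7]{EGA}, $W$ is of finite type and smooth over $\C$. Take $B=\mathrm{Spec}\,W$.
\end{proof}

The rest of the section proves Theorem \ref{model}. We begin with the covering.

Let $U$ be the complement of the coordinate axes in $\C^m$, with coordinates $\eta_j$, $j\in\Z/m$.
An element $\xi$ of the group $\mu_d$ of $d$-th roots of unity acts by
$\eta_j\mapsto\xi^{\zeta^j}\eta_j$. This action is free on $\C^m-0$, and it is normalized by the
cyclic shift $h$ of the coordinates. Put $\omega=e^{2\pi i/m}$, and let $h$ act on $\C^*$ by
$\tau\mapsto\omega\tau$. Then $\mu_d\rtimes\langle h\rangle$ acts freely on $U\times\C^*$. Define
\[
\widetilde V=(U\times\C^*)/\langle h\rangle,\qquad
V=(U\times\C^*)/(\mu_d\rtimes\langle h\rangle),\qquad s=\tau^m .
\]
The map $\widetilde V\to V$ is finite and \'etale of degree $d$. The function $s$ makes these
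varieties fibre bundles over $\C^*$ with fibres $U$ and $U/\mu_d$, and with monodromy $h^{\pm 1}$.
Since $U$ is simply connected, $\pi_1(V)=\Z/d\rtimes\Z$ is as in Theorem \ref{model}.

\begin{lem}\label{acyclic}
The map $\widetilde V\to V$ is an isomorphism on integral homology.
\end{lem}

\begin{proof}
For a space or pair $Q$ with a free action of $\mu_d$, write $K_*(Q)$ for the relative homology of the
map $Q\to Q/\mu_d$. By the Wang sequence it is enough to show that $1-h$ is invertible on $K_*(U)$.

The quotient of $\C^m-0$ is homotopy equivalent to a lens space. So $K_{2i-1}(\C^m-0)=\Z/d$ for
$1\leq i\leq m$, with $h$ acting by $\zeta^{\pm i}$, and the other groups vanish. The complement of
$U$ in $\C^m-0$ consists of $m$ copies of $\C^*$ of codimension $m-1$, each covering its image with
degree $d$. By the Thom isomorphism, $K_*(\C^m-0,U)$ is $(\Z/d)^m$, placed in degree $2m-1$, and $h$
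permutes the factors cyclically.

The lens space meets the image of each axis transversely in one circle. Hence the map
\[
\Z/d=K_{2m-1}(\C^m-0)\to K_{2m-1}(\C^m-0,U)=(\Z/d)^m
\]
is the diagonal. So the nonzero groups $K_*(U)$ are $\Z/d$ in degrees $2i-1$ for $0<i<m$, and
$(\Z/d)^m/(\text{diagonal})$ in degree $2m-2$. On the former, $1-h=1-\zeta^{\pm i}$ is invertible. On
the latter, $1+h+\dots+h^{m-1}=0$, and $1-h$ is invertible because $m$ is prime to $d$.
\end{proof}

It remains to show that, up to affine space factors, $\widetilde V$ is the complement of a smooth
hypersurface in an affine space.

\begin{defn}
An \emph{affine fibration} is a morphism from a smooth affine variety to a smooth variety, all of
whose scheme-theoretic fibres are affine spaces of one dimension over their residue fields.
\end{defn}

Such a morphism is flat, since its fibres have constant dimension. Asanuma's theorem
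\cite[Cor.~3.5]{As} states that if $W\to W'$ is an affine fibration with $W'$ affine, then
$W\times\C^l$ is isomorphic over $W'$ to a vector bundle for all large $l$.

\begin{lem}\label{stable}
Let $W_1\to Q$ and $W_2\to Q$ be affine fibrations, and suppose that $K_0(W_1)=\Z$. Then
$K_0(W_2)=\Z$, and $W_1\times\C^{l_1}\cong W_2\times\C^{l_2}$ over $Q$ for some $l_1,l_2$.
\end{lem}

\begin{proof}
The variety $W=W_1\times_QW_2$ is affine, and both projections are affine fibrations. So for large
$l$, $W\times\C^l$ is a vector bundle over $W_1$ and also over $W_2$. By homotopy invariance
$K_0(W_2)=K_0(W_1)=\Z$. Hence both bundles are stably trivial.
\end{proof}

We need coordinates on $\widetilde V$. Write $\eta_j=\sum_{i=0}^{m-1}a_i(\omega^j\tau)^i$. The $a_i$
and $s$ are coordinates on $(\C^m\times\C^*)/\langle h\rangle$. The point $\eta$ lies on an axis
exactly when the polynomial $\sum a_iT^i$ is a scalar multiple of $(T^m-s)/(T-\theta)$ for some
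$\theta$ with $\theta^m=s$. Put $r=m-2\geq2$ and
\[
b=a_{m-1},\quad a=a_{m-2},\quad u=(a_0,\dots,a_{m-3}),\quad v(\theta)=(\theta^{m-1},\dots,\theta^2).
\]
Then $\widetilde V$ is the complement in $\{(u,a,b,s):s\neq0\}$ of
\[
Z=\{\,u=b\,v(\theta),\ a=b\,\theta\ \text{ for some $\theta$ with }\theta^m=s\,\}.
\]
For fixed $s$, the set $Z$ consists of $m$ independent lines through the origin. We compare it with
$m$ lines in a plane. Put $q=a^m-sb^m$, so that $q=0$ on $Z$, and define
\begin{align*}
Q&=\{(x,a,b,s)\in\C^r\times\C^2\times\C^*:\ (x,q)\neq(0,0)\},\\
E&=\{(x,a,b,s,x^*,q^*)\in Q\times\C^r\times\C:\ x\cdot x^*+qq^*=1\}.
\end{align*}
The variety $E$ is affine, and the projection $E\to Q$ is an affine fibration.

\begin{lem}\label{planar}
For some $l$ there is an affine fibration $E\times\C^l\to\widetilde V$ which preserves $s$.
\end{lem}

\begin{proof}
Let $R=\C[a,b,s^{\pm1}]/(q)$. The substitution $a=b\theta$, $s=\theta^m$ embeds $R$ in
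$R'=\C[b,\theta^{\pm1}]$. We have $R_b=R'_b$. Also $b^{m-1}R'\subset(a,b)R$, because
$b^{m-1}\theta^i=a^ib^{m-1-i}$ for $0\leq i<m$. Let $A=\C[x,x^*]/(x\cdot x^*-1)$, so that the divisor
$q=0$ of $E$ has coordinate ring $(A\otimes R)[q^*]$.

Work in the ring $A\otimes R'/(b^{m-1})$, where $b$ is nilpotent, and regard $x$ as a column and
$x^*$ as a row. Put $\delta=-b\,v(\theta)$ and $\kappa=(1+x^*\delta)^{-1/(r-1)}$, the latter defined by
the binomial series. The matrix
\[
g=(1+\delta x^*)\bigl(xx^*+\kappa(1-xx^*)\bigr)
\]
has determinant one and satisfies $gx=x-b\,v(\theta)$. It is congruent to the identity modulo $b$, so
Gaussian elimination writes it as a product of elementary matrices. Thus there are a product
$\gamma(t)=e_{i_1j_1}(t_1)\cdots e_{i_kj_k}(t_k)$ of elementary matrices with variable entries, and
$c\in(A\otimes R')^k$, such that $\gamma(c)\equiv g$ modulo $b^{m-1}$. For new variables
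$t'=(t'_1,\dots,t'_k)$ put
\[
u_0=\gamma(c+b^{m-1}t')\,x+b\,v(\theta).
\]
Then $u_0\equiv x$ modulo $b^{m-1}(A\otimes R')[t']$. So the entries of $u_0$ lie in $(A\otimes R)[t']$,
and $u_0=x$ where $a=b=0$. Lift $u_0$ to a vector $u_1$ of functions on $E\times\C^k$. With further
variables $w\in\C^r$, define a map on $E\times\C^k\times\C^r$ by keeping $a,b,s$ and putting
\[
u=u_1+qw .
\]
If $q=0$ and $b\neq0$, then $\theta=a/b$ and $u-b\,v(\theta)=\gamma(c+b^{m-1}t')\,x\neq0$. If $q=b=0$,
then $a=0$ and $u=x\neq0$. So the image lies in $\widetilde V$.

Now consider the fibre over a point of $\widetilde V$, not necessarily closed.
\begin{enumerate}
\item If $q\neq0$, the equations determine $q^*$ and $w$, while $x,x^*,t'$ are free.
\item If $q=0$ and $b\neq0$, use $t=c+b^{m-1}t'$ in place of $t'$. The equations say that
$\gamma(t)x$ is the fixed nonzero vector $u-b\,v(a/b)$, and that the row $x^*\gamma(t)^{-1}$ takes
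the value $1$ on this vector. The variables $t,q^*,w$ are free.
\item If $q=b=0$, the equations say that $x$ is the fixed nonzero vector $u$, and that $x^*u=1$. The
variables $t',q^*,w$ are free.
\end{enumerate}
In each case the fibre is an affine space of dimension $2r+k$.
\end{proof}

The advantage of $Q$ is that the removed set lies in the linear subspace $x=0$. This lets us add a
smooth fibre over $s=0$. On $\C^{2r+3}$ take coordinates $x,y\in\C^r$ and $a,\beta,\lambda\in\C$, and put
\begin{equation}\label{poly}
\nu=a^m-\lambda\beta^m,\qquad
s=x_1+x_1^2y_1+x_2y_2+\dots+x_ry_r+\lambda\nu^m .
\end{equation}
At a critical point of $s$ the derivatives in $y$ would force $x=0$, and there
$\partial s/\partial x_1=1$. So $s$ has no critical points. It is irreducible, since it has degree one in
$y_2$ and is not divisible by the coefficient $x_2$.

\begin{lem}\label{complete}
There is an affine fibration $\C^{2r+3}_s\times\C^r\to Q$ which preserves $s$.
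\end{lem}

\begin{proof}
Let $w$ be the coordinate on $\C^r$. Keep $x,a,s$ and put
\[
b=\beta\lambda\nu^{m-1}/s+x\cdot w .
\]
Where $x=0$ we have $s=\lambda\nu^m$. There $\nu$ is invertible, $b=\beta/\nu$, and
$q=a^m-sb^m=\nu\neq0$. So the image lies in $Q$.

Over a point of $Q$ with $x\neq0$, the variables $\beta,\lambda$ are free, and each of $y$ and $w$
satisfies one linear equation with constant nonzero linear part. Over a point with $x=0$, the
variables $y,w$ are free, and by the computation just made the equations are equivalent to
$\beta=bq$, $\lambda=s/q^m$. In both cases the fibre is an affine space of dimension $2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
The variety $V$ is quasi-projective. By Jouanolou's lemma \cite{Jo} there is a torsor $V^+\to V$ under
a vector bundle with $V^+$ affine. Its pull-back $\widetilde V^+\to\widetilde V$ is an affine
fibration, and $\widetilde V^+\to V^+$ is a finite \'etale cover of degree $d$.

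Since $\C^{2r+3}_s$ is open in an affine space, its group $K_0$ is $\Z$. Apply Lemma \ref{stable} over
$Q$ to the fibration of Lemma \ref{complete} and to $E\to Q$. Then apply it over $\widetilde V$ to the
fibration of Lemma \ref{planar} and to $\widetilde V^+\to\widetilde V$. We obtain an isomorphism
\[
\C^{2r+3}_s\times\C^{l_1}\cong\widetilde V^+\times\C^{l_2}
\]
which preserves $s$. Take $n=2r+3+l_1$, let $s$ be the polynomial (\ref{poly}), and put
$M=V^+\times\C^{l_2}$. The resulting covering $\pi:\C^n_s\to M$ is homotopy equivalent to
$\widetilde V\to V$, so Lemma \ref{acyclic} finishes the proof.
\end{proof}

\begin{rmk}\label{reducible}
Theorem \ref{glue} also gives the example promised in Remark \ref{limits}(b). On $\C^3$ with
coordinates $t,y,b$, put $a=1+ty$, $\nu=a^2-tb^2$ and $s=t\nu$. The hypersurface $s=0$ is the disjoint
union of the plane $t=0$ and the surface $\nu=0$, which has normal crossings along $a=b=0$ and is
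smooth elsewhere.

The complement $\C^3_s$ is the family, over $t\in\C^*$, of the groups of units $z=a+b\sqrt t$ of the
algebras $\C[T]/(T^2-t)$. Its fibre is $(\C^*)^2$, and the monodromy exchanges the factors. The map
$z\mapsto z^2/\bar z$, where $\bar z=a-b\sqrt t$, is a threefold covering of $\C^3_s$ over itself which
preserves $t$ and $\nu$. On the fibre its relative homology is $\Z/3$ in degrees one and two, and the
monodromy acts on both groups by $-1$. So it is a homology isomorphism by the Wang sequence, and the
target $B$ given by Theorem \ref{glue} is acyclic.

Killing a meridian of $t=0$ in $\pi_1(\C^3_s)=\Z^2\rtimes\Z$ leaves $\Z$, with $\Z^2\to\Z$ the sum of
the coordinates. The image of a meridian of $\nu=0$ is $(2,-1)\in\Z^2$, which generates this quotient.
Hence $B$ is contractible, and $\C^{3+l}\to B$ is an \'etale morphism of degree three whose
non-properness set has normal crossings.
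\end{rmk}

\end{document}
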